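\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Two counterexamples on invariant measures]{Short proofs of two counterexamples on invariant measures in simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{Claim*}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and Ramsey: (i) an amenable theory of $SU$-rank $1$ can have a non-forking formula which is null for all invariant Keisler measures, and (ii) a group definable in a theory of $SU$-rank $1$ can fail to be definably amenable. The first proof rests on a union bound, and the second on Hall's marriage theorem.
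\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A definable set can be small in two ways. It may \emph{fork}, which roughly means that symmetries of the ambient structure can move it off itself infinitely often. Or it may be null for every probability measure that those symmetries preserve. The first kind of smallness always implies the second. In stable theories the two agree, and moreover every definable group carries a translation invariant measure. Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and Ramsey \cite{CHK} showed that both statements fail in the wider class of simple theories. Each of their two examples depends on an intricate analysis of partial colourings of a free group.

We prove the same two theorems with an elementary count in place of each analysis. The first count is that a large finite set carries far fewer graphs than $3$-uniform hypergraphs. The second is that a finite forest has at least as many vertices as edges.

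\smallskip
We now fix terminology. A complete theory is studied in a monster model $\bar M$. Sets of parameters are small, and $[n]=\{1,\ldots,n\}$.

\begin{Definition}
\begin{enumerate}[(i)]
\item A formula $\phi(x,b)$ \emph{divides} over $A$ if $\{\phi(x,b_i):i<\omega\}$ is inconsistent for some $A$-indiscernible sequence starting with $b$. It \emph{forks} over $A$ if it implies a finite disjunction of such formulas. A type divides or forks when one of its formulas does.
\item A theory $T$ is \emph{simple} if each $p\in S_n(B)$ does not divide over some $A\subseteq B$ with $|A|\leq |T|$. A simple theory with infinite models has \emph{$SU$-rank $1$} if every forking formula in one variable is algebraic.
\item A \emph{Keisler measure} is a finitely additive probability measure on the definable subsets, with parameters, of a given definable set. A measure over $\bar M$ is \emph{invariant} if $\Aut(\bar M)$ preserves it. A theory is \emph{amenable} if each complete type over $\emptyset$ extends to an invariant Keisler measure.
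\item A definable group is \emph{definably amenable} if it carries a Keisler measure preserved by left translations.
\end{enumerate}
\end{Definition}

The following three statements are Theorem 1.5, Theorem 1.8 and Corollary 1.9 of \cite{CHK}.

\begin{Theorem}\label{thm:formula}
Some amenable simple theory of $SU$-rank $1$ has a formula $\phi(x,b)$ which does not fork over $\emptyset$, although $\mu(\phi(x,b))=0$ for every invariant Keisler measure $\mu$.
\end{Theorem}

Further examples for Theorem \ref{thm:formula} have been found since \cite{CHK}. Marimon \cite{Marimon} obtained $\omega$-categorical ones, of finite $SU$-rank, from Hrushovski constructions and ergodic theory. Braunfeld, Jahel and Marimon \cite{BJM} obtained many homogeneous ones, among them the generic tetrahedron-free $3$-hypergraph. Our example is a modification of this last one, and the formula is essentially theirs. So is the idea of comparing numbers of graphs and hypergraphs, which they adapted from Angel, Kechris and Lyons \cite{AKL}. Their argument has to construct hypergraphs with many edges that avoid certain configurations. We forbid only those tetrahedra which meet a unary predicate. Outside the predicate any hypergraph is then allowed, and a union bound for a uniformly random one is enough. The resulting theory is still $\omega$-categorical.

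\begin{Theorem}\label{thm:group}
Some simple theory of $SU$-rank $1$ has a definable group which is not definably amenable.
\end{Theorem}

\begin{Corollary}\label{cor:sort}
Some simple theory has a sort which carries a single $1$-type over $\emptyset$ and no invariant Keisler measure. Such a theory is not amenable.
\end{Corollary}

For Theorem \ref{thm:group} we keep the framework of \cite[Section 3]{CHK}. We colour $SL_2$ of an algebraically closed field generically, in the manner of Chatzidakis and Pillay \cite{CP}, subject to a constraint along the orbits of a free subgroup. The main difficulty is to say by a first order formula when colours prescribed at $n$ points extend to a total colouring. In \cite{CHK} this takes four lemmas, which grow and merge connected components inside balls of radius $2^{n+1}-1$. Chernikov's recent generalization to stable nfcp groups \cite{Chernikov} relies on the same lemmas. We choose a constraint for which Hall's theorem answers the question at once (Lemma \ref{lem:hall}). We also check simplicity straight from the definition of dividing, so that the Kim--Pillay theorem is not needed.

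Producing paradoxical decompositions from Hall's theorem is classical. Two closer precedents come from outside model theory. Marks and Unger \cite{MU} use a strengthened Hall condition to build Baire measurable matchings. Frisch, Seward and Zucker \cite{FSZ} study a subshift of paradoxical decompositions of $F_2$ very like our space of colourings, and use Hall's theorem to combine patterns on distant connected sets.

\smallskip
Both examples are shown to be simple by the following standard criterion.

\begin{Lemma}\label{lem:criterion}
Let $T$ be complete with infinite models. Suppose that $\tp(a/B)$ does not divide over $\emptyset$ whenever $B=\acl(B)$ and $a\notin B$ is a single element. Then $T$ is simple of $SU$-rank $1$. In particular, a formula in one variable with infinitely many solutions does not fork over $\emptyset$.
\end{Lemma}

\begin{proof}
If $\phi(x,b)$ has infinitely many solutions, then one lies outside $\acl(b)$, so $\phi(x,b)$ does not divide over $\emptyset$, nor over any other set. Thus dividing formulas in one variable are algebraic, and hence so are forking ones.

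Given $a_1,\ldots,a_n$ and $B$, choose a finite $A\subseteq B$ such that each $a_i$ which is algebraic over $Ba_{<i}$ is algebraic over $Aa_{<i}$. Then no $\tp(a_i/Ba_{<i})$ divides over $Aa_{<i}$. Recall that if $\tp(a/B)$ does not divide over $A$ and $\tp(a'/Ba)$ does not divide over $Aa$, then $\tp(aa'/B)$ does not divide over $A$ \cite[Section 7.1]{TZ}. So $\tp(a_1\ldots a_n/B)$ does not divide over $A$.
\end{proof}

\begin{Remark}\label{rem:sunflower}
To see that $\tp(a/B)$ does not divide over $\emptyset$, enumerate $B$ and let $(B_i:i<\omega)$ be any indiscernible sequence with $B_0=B$. It suffices to find $a'$ with $a'B_i\equiv aB$ for all $i$ \cite[Section 7.1]{TZ}. Let $\pi_i:B\to B_i$ be the elementary bijection given by the enumerations, and let $C$ be the set of elements fixed by every $\pi_i$. Then
\[
B_i\cap B_j=C\qquad (i\neq j).
\]
Indeed, if $\pi_i(b)=\pi_j(b')$ for one pair $i<j$, then this holds for all such pairs. So $\pi_0(b)=\pi_2(b')=\pi_1(b)$, and $b\in C$ by indiscernibility.
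\end{Remark}

Section \ref{sec:formula} proves Theorem \ref{thm:formula}, and Section \ref{sec:group} proves Theorem \ref{thm:group} and Corollary \ref{cor:sort}. The two sections are independent of each other. We do not revisit the results of \cite{CHK} on small theories.

\section{A non-forking formula which is null for all invariant measures}\label{sec:formula}

The structure will be a generic $3$-uniform hypergraph with a distinguished set $O$ of vertices. Each $x\in O$ induces a graph on the vertices outside $O$, and no triangle of this graph is allowed to be an edge of the hypergraph. The formula says that three given points form a triangle in the graph of $x$. On a random set of $n$ vertices, each $x$ has fewer than $n^2$ triangles, whereas a positive measure would force some $x$ to have order $n^3$ of them.

\subsection{The universal theory}
The language consists of a ternary relation $E$ and a unary predicate $O$. We require $E$ to be symmetric and to hold only of distinct points, and we regard it as a family of $3$-element sets, called \emph{edges}. A \emph{tetrahedron} is a $4$-element set all of whose $3$-element subsets are edges. The universal theory $T$ says in addition that
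\[
\text{no tetrahedron has a vertex in } O.
\]

\subsection{Counting triangles}

\begin{Lemma}\label{lem:random}
For each $n\geq 3$ there is a family $H$ of $3$-element subsets of $[n]$ such that
\begin{enumerate}[(i)]
\item at least half of the $3$-element subsets of $[n]$ lie outside $H$, and
\item every graph on $[n]$ with at least $n^2$ triangles has a triangle in $H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put each $3$-element set into $H$ independently with probability $1/2$. By symmetry, (i) holds with probability at least $1/2$. There are $2^{\binom n2}$ graphs on $[n]$, so (ii) fails with probability at most $2^{\binom n2}2^{-n^2}<1/2$.
\end{proof}

\subsection{The generic theory $T^*$}
Suppose two models of $T$ meet in a common substructure. Their union, with no further edges, is again a model of $T$, because any two vertices of a tetrahedron lie on an edge. So the finite models of $T$ form a Fra\"iss\'e class. Let $T^*$ be the theory of its limit, and let $\bar M$ be a monster model of $T^*$. By Fra\"iss\'e's theorem, $T^*$ is $\omega$-categorical and eliminates quantifiers. By compactness, any small model of $T$ extending a substructure $N\subseteq\bar M$ embeds in $\bar M$ over $N$.

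\subsection{Simplicity and the proof of Theorem \ref{thm:formula}}
The next argument is the usual one for the tetrahedron-free hypergraph; compare \cite{Conant}.

\begin{Proposition}\label{prop:simple1}
$T^*$ is simple of $SU$-rank $1$.
\end{Proposition}

\begin{proof}
We apply Lemma \ref{lem:criterion}. Let $a\notin B$, and take $B_i$, $\pi_i$ and $C$ as in Remark \ref{rem:sunflower}. Add a new point $t$ to the substructure $N=\bigcup_iB_i$ of $\bar M$, and put it in $O$ exactly when $a\in O$. The edges through $t$ are the sets $\{t,\pi_i(b),\pi_i(b')\}$, where $i<\omega$, $b,b'\in B$ and $\{a,b,b'\}$ is an edge. Distinct $B_i$ overlap only in $C$, where all the $\pi_i$ are the identity. Hence $\pi_i$ together with $a\mapsto t$ is an isomorphism $B\cup\{a\}\to B_i\cup\{t\}$.

Suppose some tetrahedron in $N\cup\{t\}$ meets $O$. As $N\models T$, it contains $t$. Any two of its other three vertices form an edge with $t$, and so lie in a common $B_i$. Each point of $N\setminus C$ belongs to only one $B_i$, so all three lie in a common $B_i$. This is impossible, since $B_i\cup\{t\}\cong B\cup\{a\}$ is a model of $T$.

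Thus $N\cup\{t\}$ is a model of $T$, and embeds in $\bar M$ over $N$. By quantifier elimination, the image $a'$ of $t$ satisfies $a'B_i\equiv aB$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $p(\bar x)$ be a complete type over $\emptyset$. Add to $p$ the formulas saying that no coordinate of $\bar x$ lies in $\bar M$, and that no edge meets both $\bar x$ and $\bar M$. The result is consistent, since a disjoint union of models of $T$ is a model of $T$. By quantifier elimination it determines a complete global type, which is clearly invariant. So $T^*$ is amenable.

Let $b=(b_1,b_2,b_3)$ consist of distinct points outside $O$ which do not form an edge, and let $\phi(x,b)$ be
\[
O(x)\wedge E(x,b_1,b_2)\wedge E(x,b_1,b_3)\wedge E(x,b_2,b_3).
\]
We can adjoin any number of solutions to $b$ without creating a tetrahedron. So $\phi(x,b)$ has infinitely many solutions, and by Proposition \ref{prop:simple1} it does not fork over $\emptyset$.

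Let $\mu$ be invariant, and put $\varepsilon=\mu(\phi(x,b))$. Given $n\geq 3$, take $H$ from Lemma \ref{lem:random}. The hypergraph $([n],H)$, with $O$ empty, is a model of $T$, so we may regard it as a substructure of $\bar M$. For $x\in O(\bar M)$, consider the graph on $[n]$ in which $u,v$ are adjacent when $E(x,u,v)$. None of its triangles is in $H$, so it has fewer than $n^2$ triangles. Hence each point of $\bar M$ satisfies fewer than $n^2$ of the formulas $\phi(x,d)$, where $d$ runs through the $3$-element subsets of $[n]$ outside $H$. Each such $d$, in any order, has the same type as $b$. Therefore
\[
\frac12\binom n3\varepsilon\ \leq\ \sum_{d}\mu(\phi(x,d))\ \leq\ n^2 .
\]
Letting $n\to\infty$ gives $\varepsilon=0$.
\end{proof}

\section{A group of finite rank which is not definably amenable}\label{sec:group}

The group will be $SL_2(K)$, for $K$ an algebraically closed field. We expand $K$ by a generic injection from two copies of the group into one, which moves each point by one of finitely many fixed matrices. Any such injection rules out a translation invariant measure, so the work is to keep the theory simple.

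\subsection{The base theory}
All fields have characteristic $0$, and we write $G(K)=SL_2(K)$. The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group of rank $2$ \cite{Sanov}. So we may fix $\alpha_1,\beta_1,\alpha_2,\beta_2\in SL_2(\Z)$ which freely generate a subgroup $\Gamma$. It acts freely on $G(K)$ by left multiplication, and \emph{orbit} will always refer to this action. Put
\[
S_i=\{1,\alpha_i,\beta_i\}\quad (i=1,2),\qquad \Sigma=S_1\times S_2 .
\]

\begin{Definition}
Let $X\subseteq G(K)$ be a union of orbits. A colouring $c=(c_1,c_2):X\to\Sigma$ is \emph{admissible} if the map
\[
f:[2]\times X\to X,\qquad f(i,g)=c_i(g)\,g
\]
is injective. A \emph{coloured field} is an algebraically closed field $K$ with an admissible colouring of $G(K)$.
\end{Definition}

Thus an admissible colouring amounts to an injection $f$ with $f(i,g)\in S_ig$ for all $(i,g)$. A colouring is admissible if and only if its restriction to each orbit is. If $A$ is a subfield of $K$, then $G(A)$ is a union of orbits, so algebraically closed subfields of coloured fields are coloured fields. Coloured fields form an elementary class in the language of rings with a $4$-ary predicate for each colour. We write $c(\bar g)=\bar s$ to mean that $c(g_j)=s_j$ for all $j$.

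\subsection{Colourings and Hall's theorem}

\begin{Fact}[\cite{Hall}]
A possibly infinite family $(Y_p)_{p\in I}$ of finite sets has an injective choice function if and only if $|\bigcup_{p\in F}Y_p|\geq|F|$ for every finite $F\subseteq I$.
\end{Fact}

\begin{Lemma}\label{lem:hall}
\begin{enumerate}[(i)]
\item Every orbit has an admissible colouring.
\item For each $\bar s\in\Sigma^n$ there is a formula $\chi_{\bar s}$ in the language of rings which defines, in every field $K$, the set of those $\bar g\in G(K)^n$ such that $c(\bar g)=\bar s$ for some admissible colouring $c$ of $G(K)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For finite $F\subseteq[2]\times G(K)$, put $V(F)=\bigcup_{(i,g)\in F}S_ig$. On each orbit we have a copy of the Cayley graph of $\Gamma$, which is a tree. The pairs $\{g,\alpha_ig\}$ and $\{g,\beta_ig\}$, for $(i,g)\in F$, are $2|F|$ distinct edges of these trees, and their endpoints lie in $V(F)$. A finite forest has at least as many vertices as edges, so
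\begin{equation}\label{eq:expansion}
|V(F)|\geq 2|F|.
\end{equation}
Hall's theorem now gives (i).

For (ii), the condition $c(\bar g)=\bar s$ prescribes $f$ on $P=[2]\times\{g_1,\ldots,g_n\}$. The prescription must be well defined and injective, which is a first order condition on $\bar g$. Suppose it is, and let $Q$ be its image, so that $|Q|\leq 2n$. By Hall's theorem, it extends to all of $[2]\times G(K)$ if and only if
\[
|V(F)\setminus Q|\geq|F|\qquad\text{for every finite $F$ disjoint from $P$.}
\]
By \eqref{eq:expansion}, this inequality is automatic when $|F|\geq 2n$. So we need only quantify over sets $F$ of size less than $2n$, and the condition is first order.
\end{proof}

\begin{Corollary}\label{cor:glue}
Suppose that some subfields of an algebraically closed field $K$ are given the structure of coloured fields, any two agreeing on their intersection. Then $G(K)$ has an admissible colouring extending all the given ones.
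\end{Corollary}

\begin{proof}
Each orbit either lies in $G(A)$ for one of the given subfields $A$, and then has a well defined admissible colouring, or misses all these sets and can be coloured by Lemma \ref{lem:hall}(i).
\end{proof}

\subsection{The generic theory $T^*$}

\begin{Definition}
A \emph{requirement} over an algebraically closed field $K$ is a pair $(W,\bar s)$, where $n\geq1$, $\bar s\in\Sigma^n$, and $W\subseteq G(K)^n$ is definable with parameters in the language of rings, such that
\begin{enumerate}[(a)]
\item $W$ is infinite,
\item each of the $n$ projections $W\to G(K)$ is finite-to-one, and
\item $\chi_{\bar s}$ holds throughout $W$.
\end{enumerate}
A coloured field $(K,c)$ is \emph{generic} if for every requirement $(W,\bar s)$ there is $\bar g\in W$ with $c(\bar g)=\bar s$.
\end{Definition}

Algebraically closed fields eliminate the quantifier $\exists^\infty$. So (a)--(c) are first order conditions on the parameters of $W$, and genericity is expressed by an axiom schema.

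\begin{Lemma}
The field $\C$ has a generic colouring.
\end{Lemma}

\begin{proof}
List the requirements in order type $2^{\aleph_0}$. We meet them one at a time, colouring finitely many new orbits at each stage. When we reach $(W,\bar s)$, fewer than $2^{\aleph_0}$ points are coloured. An infinite definable set in $\C$ has size $2^{\aleph_0}$, so by (a) and (b) some $\bar g\in W$ has all its coordinates uncoloured. By (c), we can colour the orbits of these coordinates admissibly with $c(\bar g)=\bar s$. At the end, colour any remaining orbits by Lemma \ref{lem:hall}(i).
\end{proof}

Let $T^*$ now denote the complete theory of a generic $(\C,c)$, and let $\bar M$ be a monster model of it. So $\bar M$ is a generic coloured field.

\begin{Lemma}\label{lem:embed}
Let $A$ be a small algebraically closed subfield of $\bar M$. Every small coloured field $B$ extending the coloured field $A$ embeds in $\bar M$ over $A$.
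\end{Lemma}

\begin{proof}
By induction along a transcendence basis, we may assume that $B$ has transcendence degree $1$ over $A$. Let $(g_j)_{j\in J}$ list $G(B)\setminus G(A)$, and let $s_j$ be the colour of $g_j$. Each $u\in B\setminus A$ is an entry of some $g_j$, namely of $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$. So it is enough to realize in $\bar M$ the field type of $(g_j)_{j\in J}$ over $A$, together with the conditions $c(x_j)=s_j$.

By saturation we need only treat one formula $\theta$ in the field type over $A$ of a finite subtuple $\bar g=(g_1,\ldots,g_n)$, with colours $\bar s$. The colouring of $B$ shows that $\chi_{\bar s}(\bar g)$ holds. Also $\bar g$ is algebraic over $A(g_j)$ for each $j\leq n$, since $g_j\notin G(A)$. So after strengthening $\theta$ within the type, we may assume that $W=\theta(\bar M)$ is contained in $G(\bar M)^n$ and satisfies (b) and (c). It satisfies (a) because $\bar g$ is not algebraic over $A$. Genericity now gives a solution of $\theta$ with colours $\bar s$.
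\end{proof}

\begin{Corollary}\label{cor:elementary}
Every colour-preserving isomorphism between small algebraically closed subfields of $\bar M$ is elementary.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:embed}, these isomorphisms form a back-and-forth system.
\end{proof}

\subsection{Simplicity and the proof of Theorem \ref{thm:group}}
Below, $\overline{K}$ denotes the algebraic closure of a field $K$.

\begin{Proposition}\label{prop:simple2}
$T^*$ is simple of $SU$-rank $1$.
\end{Proposition}

\begin{proof}
We apply Lemma \ref{lem:criterion} again. Let $a\notin B=\acl(B)$, and take $B_i$, $\pi_i$ and $C$ as in Remark \ref{rem:sunflower}. The sets $B_i$ and $C$ are algebraically closed fields. Choose a small algebraically closed subfield $N$ of $\bar M$ containing every $B_i$. Let $t$ be an indeterminate, and inside the pure field $\overline{N(t)}$ put
\[
D_i=\overline{B_i(t)},\qquad D=\overline{C(t)} .
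\]

\begin{Claim*}
$D_i\cap N=B_i$, and $D_i\cap D_j=D$ for $i\neq j$.
\end{Claim*}

\noindent\emph{Proof of Claim.} The first equality holds because $t$ is transcendental over $N$. For the second, let $u\in D_i\cap D_j$. Up to a scalar there is a unique irreducible $p\in N[X,Y]$ with $p(t,u)=0$. Scale it so that one coefficient is $1$. An irreducible polynomial over the algebraically closed field $B_i$ stays irreducible over $N$, so $u\in D_i$ implies $p\in B_i[X,Y]$. Likewise $p\in B_j[X,Y]$. Hence $p\in C[X,Y]$, and $u\in D$. This proves the claim.

\smallskip
Choose a field isomorphism $\sigma:\overline{B(a)}\to D_0$ over $B$ with $\sigma(a)=t$. The fields $D$ and $N$ are algebraically independent over the algebraically closed field $C$, hence linearly disjoint over it. So $\pi_i$ extends to a field isomorphism $\rho_i:D_0\to D_i$ fixing $D$ pointwise. Make $D_i$ a coloured field by transporting the colouring of $\overline{B(a)}\subseteq\bar M$ along $\rho_i\sigma$.

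These colourings agree with one another on $D$, since each $\rho_i$ fixes $D$. The colouring of $D_i$ agrees with that of $N$ on $B_i$, since $\pi_i$ preserves colours. By the claim and Corollary \ref{cor:glue}, the colourings of $N$ and of all the $D_i$ extend to an admissible colouring of $G(\overline{N(t)})$. Lemma \ref{lem:embed} embeds this coloured field in $\bar M$ over $N$, by a map $e$ say. For each $i$, the map $e\rho_i\sigma$ preserves colours, extends $\pi_i$, and sends $a$ to $e(t)$. By Corollary \ref{cor:elementary}, $e(t)B_i\equiv aB$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Let $(K,c)$ be any model of $T^*$. For $i\in[2]$ and $s\in S_i$, consider the definable set $A_{i,s}=\{g\in G(K):c_i(g)=s\}$. For each $i$, the three sets $A_{i,s}$ partition $G(K)$. By admissibility, the six sets $sA_{i,s}$ are pairwise disjoint. A left invariant Keisler measure $\mu$ on $G(K)$ would therefore give
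\[
1\ \geq\ \sum_{i,s}\mu(sA_{i,s})\ =\ \sum_{i,s}\mu(A_{i,s})\ =\ 2 .
\]
So $G(K)$ is not definably amenable. By Proposition \ref{prop:simple2}, $T^*$ is simple of $SU$-rank $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sort}]
We argue as in \cite{CHK}. Add to $\bar M$ a sort $Z$, which is a copy of the set $G(\bar M)$, together with the action of $G(\bar M)$ on $Z$ by left multiplication. The new structure is interpretable in $\bar M$, so its theory is simple. Each right translation of $Z$, extended by the identity on $\bar M$, is an automorphism. Hence $Z$ has a single $1$-type over $\emptyset$. An invariant Keisler measure on $Z$ would give a right invariant Keisler measure $\mu$ on $G(\bar M)$. Then $X\mapsto\mu(X^{-1})$ would be left invariant, which we have just excluded.
\end{proof}

\begin{Remark}
The sets $sA_{i,s}$ form a definable paradoxical decomposition, in the classical sense, with $3+3$ pieces. In \cite[Section 4.1]{CHK} it is shown that six pieces is the least possible in a simple theory, and a separate colouring is introduced to attain this bound. Here the example for Theorem \ref{thm:group} attains it already.
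\end{Remark}

\end{document}
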